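\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tn}{\tilde n}
\newcommand{\cv}{\widehat{\rm cv}_\alpha}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{\bf A Short Proof of the Gaussian Approximation and Global Test for
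High-Dimensional Spectral Density Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Jiang, McElroy and Shao showed that the largest error of a lag-window
estimate of a high-dimensional spectral density matrix can be approximated in
law by a Gaussian supremum. They deduced that a bootstrap test for vanishing
cross-spectra has the correct size and is consistent. We give a short proof of
these results. The Gaussian approximation follows from one interpolation
identity, with no blocking and no truncation. All estimation errors follow from
one moment inequality. Finite sets and intervals of frequencies are treated
together, and no central limit theorem is quoted. The proof also weakens the
growth conditions and improves the error bound to
$\{l_n\log(nr)\}^{7/8}n^{-1/8}$, where $n$ is the sample size, $l_n$ the
bandwidth and $r$ the number of entries examined.
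\end{abstract}

\section{Introduction}\label{sec:intro}

Two components of a stationary time series are uncorrelated at every lag exactly
when their cross-spectral density vanishes. To test this for many pairs of
components and many frequencies at once, one needs the law of
\begin{equation}\label{eq:T}
\cT=\sup_{\omega\in\cJ}\max_{(i,j)\in\cI}\frac{n}{l_n}
\big|\hat f_{i,j}(\omega)-f_{i,j}(\omega)\big|^2 .
\end{equation}
Here $f_{i,j}$ is an entry of the spectral density matrix, $\hat f_{i,j}$ is its
lag-window estimate with bandwidth $l_n$, and the number $r$ of pairs in $\cI$
may be exponential in a power of $n$. For geometrically $\alpha$-mixing series,
\citet{CJMS} approximated $\cT$ by a Gaussian supremum (their Proposition~1) and
by a parametric bootstrap (their Proposition~2). This led to the size and power
of a global test (their Theorem~1). The purpose of this paper is to prove these
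three results, at full strength, by a simpler argument.

The original proof rests on fourteen lemmas and on arguments imported from
\citet{CCW} and \citet{CJS}. It splits the sample into large and small blocks
and obtains a Gaussian approximation on hyperrectangles. It then passes to
sparsely convex sets, and reaches intervals of frequencies through an entropy
bound for Gaussian processes. The bootstrap covariance is analysed by an
expansion into twenty-five terms. We know of no other proof. The closest later
work is \citet{KLP}, which treats one univariate series under physical
dependence by smoothing, Lindeberg's method and, again, large and small blocks.

Three observations shorten the argument. First, $\cT^{1/2}$ is, up to a
negligible bias, a seminorm of the vector of autocovariance errors. A single grid
in frequency and phase turns this seminorm into a maximum of linear forms,
whatever the set $\cJ$ may be. Second, we replace the summands, in time order, by
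a \emph{dependent} Gaussian sequence with the same covariances. The error is then
exactly the double integral \eqref{eq:identity}. No covariance is lost, so blocks
are unnecessary, and mixing is only ever used to separate a past from a future.
Third, sums of lagged products obey a moment bound that is uniform in the lag.
This one bound controls the sample mean, the sample autocovariances and the
bootstrap covariance.

The underlying methods are not new. Lindeberg's method without blocks for
$\alpha$-mixing sequences is due to \citet{Rio97}, and comparison with a
dependent Gaussian sequence is due to \citet{Neumann}. Both work in fixed
dimension, and our Lemma~\ref{lem:replace} is a quantitative high-dimensional
version of their approach. Smoothing a maximum by a sum of exponentials follows
\citet{Chatterjee}, and combining this with anti-concentration follows
\citet{CCK13}. The martingale decomposition in Lemma~\ref{lem:moment} is that of
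\citet{McLeish} and \citet{Hansen}. Apart from textbook facts, we quote only the
three inequalities stated in Appendix~\ref{sec:standard}.

Section~\ref{sec:results} states the two approximations,
Section~\ref{sec:test} the theorem on testing, and Section~\ref{sec:discussion}
comments on scope. Appendix~\ref{sec:compare} checks that our statements contain
the original ones. The proofs occupy
Appendices~\ref{sec:pf1}--\ref{sec:pflemmas}.

\medskip
\noindent{\it Notation.} We write $[n]=\{1,\ldots,n\}$, $\iota=\sqrt{-1}$,
$I(\cdot)$ for an indicator and $\|\cdot\|_q$ for the $L^q$ norm. For a vector,
matrix or tensor, $|\cdot|_\infty$ is the largest absolute entry and $|\cdot|_1$
is the sum of the absolute entries. The entrywise inner product is
$\langle\cdot,\cdot\rangle$ and the tensor product is $\otimes$. For a smooth
function $h$, let $\nabla^kh$ be its tensor of $k$th partial derivatives and
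$h_k=\sup_v|\nabla^kh(v)|_1$. The constants in $\lesssim$ and $O(\cdot)$ depend
only on the kernels and on the constants in the conditions below. Finally,
$a_n\ll a_n'$ means $a_n/a_n'\to0$.

\section{Some technical results}\label{sec:results}

\subsection{Preliminary}

Let $\{x_t\}$ be a weakly stationary series in $\R^p$ with mean $\mu$, and put
$z_t=x_t-\mu$. Its autocovariances and spectral densities are
$\gamma_{i,j}(k)=\E(z_{i,t+k}z_{j,t})$ and
$f_{i,j}(\omega)=(2\pi)^{-1}\sum_k\gamma_{i,j}(k)e^{-\iota k\omega}$. We observe
$\cX_n=\{x_1,\ldots,x_n\}$, with sample mean $\bar x$. For an integer bandwidth
$l=l_n$ with $2\le l<n/2$, the estimates are
\begin{gather*}
\hat\gamma_{i,j}(k)=\frac1n\sum_{t:\ t,\,t+k\in[n]}(x_{i,t+k}-\bar x_i)(x_{j,t}-\bar x_j),\\
\hat f_{i,j}(\omega)=\frac1{2\pi}\sum_{|k|\le l}\cW(k/l)\hat\gamma_{i,j}(k)e^{-\iota k\omega}.
\end{gather*}
The flat-top kernel $\cW$ equals $1$ for $|u|\le c$ and $(1-|u|)/(1-c)$ for
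$c<|u|\le1$, where $c\in(0,1]$ is fixed.

Let $\cI\subset[p]^2$ and $\cJ\subset[-\pi,\pi)$ be arbitrary nonempty sets, and
write
\[
r=|\cI|,\qquad L=\log(nr),\qquad \tn=n-2l,\qquad D=r(2l+1).
\]
Index the coordinates of $\R^D$ by $(i,j,k)$ with $(i,j)\in\cI$ and $|k|\le l$.
For $t\in[\tn]$, let $c_t\in\R^D$ have coordinates
$(2\pi)^{-1}\{z_{i,t+l+k}z_{j,t+l}-\gamma_{i,j}(k)\}$. Thus $c_t$ is a centered
function of $x_t,\ldots,x_{t+2l}$. Define
\[
S=\tn^{-1/2}\sum_{t=1}^{\tn}c_t,\qquad \Xi=\Var(S),\qquad G\sim\mathcal N(0,\Xi).
\]
Frequencies enter only through the following linear forms and seminorm on $\R^D$:
\[
A_{i,j}(\omega)v=l^{-1/2}\sum_{|k|\le l}\cW(k/l)v_{i,j,k}e^{-\iota k\omega},\qquad
N(v)=\sup_{\omega\in\cJ}\max_{(i,j)\in\cI}|A_{i,j}(\omega)v|.
\]

\subsection{Gaussian approximation}

The conditions are those of \citet{CJMS}, with the same numbering. Their
constants are positive and do not depend on $n$ or $p$.

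\begin{condition}\label{c:tail}
$\E\exp(C_1x_{j,t}^2)\le C_2$ for all $j\in[p]$ and $t\in[n]$.
\end{condition}

\begin{condition}\label{c:mix}
Let $\cF_{\le t}=\sigma(x_s:s\le t)$ and $\cF_{\ge t}=\sigma(x_s:s\ge t)$. Then
$|\PP(A\cap B)-\PP(A)\PP(B)|\le C_3e^{-C_4k}$ whenever $k\ge1$,
$A\in\cF_{\le t}$ and $B\in\cF_{\ge t+k}$.
\end{condition}

\begin{condition}\label{c:var}
$\Var[\re\{e^{-\iota\theta}A_{i,j}(\omega)G\}]\ge C_5$ for all $(i,j)\in\cI$,
$\omega\in\cJ$ and $\theta\in\R$.
\end{condition}

From now on $C_0=\max\{1,6/(cC_4)\}$.

\begin{proposition}\label{p:ga}
If Conditions~\ref{c:tail}--\ref{c:var} hold and $l\ge C_0L$, then
\[
\sup_{u\ge0}\big|\PP(\cT\le u)-\PP\{N(G)^2\le u\}\big|\lesssim
\delta_n:=\frac{(lL)^{7/8}}{n^{1/8}}.
\]
\end{proposition}

\begin{remark}
The real and imaginary parts of $A_{i,j}(\omega)G$, $(i,j)\in\cI$, form the
$2r$-dimensional Gaussian process that \citet{CJMS} call $\mathbf g_n(\omega)$.
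Hence Condition~\ref{c:var} is their Condition~3, and $N(G)^2$ is their Gaussian
statistic, both for finite $\cJ$ and for intervals.
\end{remark}

\subsection{Parametric bootstrap}

Let $\hat c_t$ be obtained from $c_t$ by substituting $\bar x$ for $\mu$ and
$\hat\gamma_{i,j}$ for $\gamma_{i,j}$. Take a kernel $\cK$ and a bandwidth
$b=b_n>0$. Independently of $\cX_n$, draw a centered Gaussian vector
$(\epsilon_1,\ldots,\epsilon_{\tn})$ with covariances $\cK\{(t-s)/b\}$. As in
the original procedure, this presupposes that these numbers form a positive
semidefinite matrix. Given $\cX_n$,
\[
\hat G:=\tn^{-1/2}\sum_{t=1}^{\tn}\epsilon_t\hat c_t\sim\mathcal N(0,\hat\Xi),
\qquad
\hat\Xi=\frac1{\tn}\sum_{s,t=1}^{\tn}\cK\Big(\frac{t-s}{b}\Big)\hat c_t\hat c_s^\top .
\]
The bootstrap statistic is $\xi_\cJ=N(\hat G)^2$.

\begin{condition}\label{c:kernel}
$\cK$ is symmetric, has a bounded continuous derivative, and satisfies $\cK(0)=1$
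and $|\cK(u)|\le C_6|u|^{-\vartheta}$ for large $|u|$, where $\vartheta>1$.
\end{condition}

\begin{proposition}\label{p:boot}
If Conditions~\ref{c:tail}--\ref{c:kernel} hold and $l\ge C_0L$, then
\[
\E\sup_{u\ge0}\big|\PP(\cT\le u)-\PP(\xi_\cJ\le u\mid\cX_n)\big|\lesssim\tau_n^{1/3},
\qquad
\tau_n:=\frac{l^3L^2}{b}+\frac{b\,l^2L^{9/2}}{n^{1/2}}.
\]
\end{proposition}

\section{Application to global hypothesis testing}\label{sec:test}

The null hypothesis $H_0$ states that $f_{i,j}(\omega)=0$ for all $(i,j)\in\cI$
and $\omega\in\cJ$. At a fixed level $\alpha\in(0,1)$, the test of \citet{CJMS}
rejects $H_0$ when $T_n>\cv$, where
\[
T_n=\sup_{\omega\in\cJ}\max_{(i,j)\in\cI}\frac nl|\hat f_{i,j}(\omega)|^2,\qquad
\cv=\inf\{u>0:\PP(\xi_\cJ\le u\mid\cX_n)\ge1-\alpha\}.
\]
Let $M=|\cJ|$ if $\cJ$ is finite and $M=n$ otherwise, and put
$\lambda=\{2\log(2Mr)\}^{1/2}+\{2\log(4/\alpha)\}^{1/2}$. Let $\varrho$ be the
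supremum, over $(i,j)\in\cI$ and $\omega\in\cJ$, of the variances of the real and
imaginary parts of $A_{i,j}(\omega)G$.

\begin{theorem}\label{t:test}
Suppose that Conditions~\ref{c:tail}--\ref{c:kernel} hold, $l\ge C_0L$, and
$\tau_n\to0$ as $n\to\infty$.

{\rm(i)} If $H_0$ holds, then $\PP(T_n>\cv)\to\alpha$.

{\rm(ii)} If $Mr\to\infty$ and
$\sup_{\omega\in\cJ}\max_{(i,j)\in\cI}|f_{i,j}(\omega)|\ge2(l\varrho/n)^{1/2}\lambda$,
then $\PP(T_n>\cv)\to1$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

The statements above are somewhat stronger than the original ones. The set $\cJ$
is arbitrary, its size does not enter the error bounds, and the assumption
$r\ge n^\kappa$ is dropped. The Gaussian approximation holds for $lL\ll n^{1/7}$,
in place of $lL\log^{8/3}l\ll n^{1/9}$. We make no claim that these exponents are
optimal. The further application to false discovery rates in \citet{CJMS} needs
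additional assumptions on the dependence between tests and is not treated here.

\appendix
\numberwithin{equation}{section}

\section{Comparison with the original hypotheses}\label{sec:compare}

Each of the three original statements involves a logarithm $L_*$, equal to
$\log(|\cJ|r)$, $\log r$ or $\log(Mr)$. Each assumes that $r\ge n^\kappa$ and
that $l\ge CL_*$ for a sufficiently large constant $C$. Hence
$L\le(1+1/\kappa)L_*$ and $l\ge C_0L$. Since $\delta_n\le lLn^{-1/9}$,
Proposition~\ref{p:ga} implies the original bound, which is of order
$n^{-1/9}l(\log l)^{2/3}L_*$.

The original Proposition~2 and Theorem~1 take $b\asymp n^\rho$ with
$0<\rho<(\vartheta-1)/(3\vartheta-2)$. Among their further assumptions are
\[
L_*\ll n^{\rho/2}l^{-3/2},\qquad
L_*\ll n^{(\vartheta+2\rho-3\rho\vartheta-1)/(8\vartheta-4)}l^{-1/4}.
\]
The first gives $l^3L^2\ll b$. The eighth power of the second gives
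$l^2L^8\ll n^{1-3\rho-(1-\rho)/(2\vartheta-1)}$, so $b^3l^2L^8\ll n$. Therefore
\[
\frac{b^2l^4L^9}{n}\le\frac{l^3L^2}{b}\cdot\frac{b^3l^2L^8}{n}\to0,
\]
and $\tau_n\to0$. Finally, $r\ge n^\kappa$ gives $Mr\to\infty$, and the original
lower bound on the signal is ours multiplied by a factor $1+\epsilon_n>1$. So
Propositions~\ref{p:ga} and~\ref{p:boot} and Theorem~\ref{t:test} contain their
namesakes in \citet{CJMS}.

\section{Proof of Proposition \ref{p:ga}}\label{sec:pf1}

The arithmetic--geometric mean inequality gives $\delta_n^2\le\tau_n$. Both
propositions are thus trivial if $\delta_n>1$ or if $n$ is bounded. In all the
proofs we may therefore assume that $n$ is large and
\[
4\le L\le l,\qquad lL\le n^{1/7}.
\]
In particular $\tn\asymp n$ and $D\le nr$. Deleting the components of $x_t$ that
do not occur in $\cI$, we also assume $p\le2r$.

\subsection{Standard inequalities}\label{sec:standard}

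Put $\bar\alpha(k)=\min(1,C_3e^{-C_4k})$ for $k\ge1$, and $\bar\alpha(k)=1$ for
$k\le0$. We quote three results.

\begin{itemize}
\item[(F1)] \citep[Lemma~2.1]{McLeish} If $Z$ is $\cF_{\ge t+k}$-measurable,
$\mathcal G\subset\cF_{\le t}$ and $1\le q\le q'$, then
$\|\E(Z\mid\mathcal G)-\E Z\|_q\le6\bar\alpha(k)^{1/q-1/q'}\|Z\|_{q'}$.

\item[(F2)] \citep[Theorem~2.1]{Rio09} Martingale differences $d_t$ satisfy
$\|\sum_td_t\|_q^2\le(q-1)\sum_t\|d_t\|_q^2$ for $q\ge2$.

\item[(F3)] (Nazarov's inequality; \citealp[Lemma~A.1]{CCK17}) If
$(Y_1,\ldots,Y_d)$, $d\ge2$, is centered Gaussian with all variances at least
$C_5$, then
$\PP(u<\max_\nu Y_\nu\le u+\varepsilon)\lesssim\varepsilon(\log d)^{1/2}$ for all
$u\in\R$ and $\varepsilon>0$.
\end{itemize}

We also use Gaussian integration by parts:
$\E\{Yg(V)\}=\langle\Cov(Y,V),\E\nabla g(V)\rangle$ for a centered jointly
Gaussian scalar $Y$ and vector $V$. Let $G_0$ and $G_1$ be centered Gaussian
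vectors, taken independent. Applying the formula to the derivative in $s$ of
$\E g\{s^{1/2}G_1+(1-s)^{1/2}G_0\}$ gives the familiar bound
\begin{equation}\label{eq:gauss}
|\E g(G_1)-\E g(G_0)|\le\tfrac12\,g_2\,|\Var(G_1)-\Var(G_0)|_\infty .
\end{equation}

By Condition~\ref{c:tail}, the coordinates of $z_t$, $t\in[n]$, and of $c_t$ have
$L^q$ norms $O(q^{1/2})$ and $O(q)$, respectively, for $q\ge1$. Bounding a
maximum of $L$th powers by their sum shows that
\begin{equation}\label{eq:max}
\big\|\max_\nu|Z_\nu|\big\|_L\lesssim\max_\nu\|Z_\nu\|_L
\quad\text{for any family of at most $(nr)^2$ variables.}
\end{equation}
In particular $\|\max_t|c_t|_\infty\|_L\lesssim L$, and
$\E|G_0|_\infty\lesssim\{L|\Var(G_0)|_\infty\}^{1/2}$ for a centered Gaussian
$G_0\in\R^D$. Finally, (F1) with $(q,q')=(2,4)$ gives
$|\E c_sc_t^\top|_\infty\lesssim\bar\alpha(|t-s|-2l)^{1/4}$. Hence, for every $s$,
\begin{equation}\label{eq:cov}
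\sum_t|\E c_sc_t^\top|_\infty\lesssim l,\qquad
\sum_t|t-s|\,|\E c_sc_t^\top|_\infty\lesssim l^2,\qquad |\Xi|_\infty\lesssim l .
\end{equation}

\subsection{Auxiliary lemmas}

Cut $[-\pi,\pi)$ into $n$ equal intervals. Form $\cJ_0$ by choosing one point of
$\cJ$ from each interval that meets $\cJ$, and define
\[
N_0(v)=\max\big[\re\{e^{-\iota\theta}A_{i,j}(\omega)v\}:\ (i,j)\in\cI,\
\omega\in\cJ_0,\ \theta\in(2\pi/n)[n]\big]
=\max_{\nu\in[d]}\langle a_\nu,v\rangle .
\]
Here $d\le rn^2\le e^{2L}$. Each $a_\nu$ has at most $2l+1$ nonzero entries,
namely $l^{-1/2}\cW(k/l)\cos(k\omega+\theta)$, so $|a_\nu|_1\le3l^{1/2}$. Moving
$\omega$ and $\theta$ by at most $2\pi/n$ changes each entry by $O(l^{1/2}/n)$.
The forms sum to zero over $\theta$, so $N_0\ge0$. Consequently
\begin{equation}\label{eq:net}
0\le N_0(v)\le N(v)\le3l^{1/2}|v|_\infty,\qquad
N(v)-N_0(v)\lesssim l^{3/2}n^{-1}|v|_\infty .
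\end{equation}
We shall compare every law with the single distribution function
$\Psi(u)=\PP\{N_0(G)\le u\}$. By Condition~\ref{c:var} and (F3),
\begin{equation}\label{eq:anti}
\Psi(u+\varepsilon)-\Psi(u)\lesssim\varepsilon L^{1/2}.
\end{equation}

The next four lemmas hold under the assumptions of Proposition~\ref{p:ga} and are
proved in Appendix~\ref{sec:pflemmas}. For $\eta>0$, let $\cH_\eta$ be the class
of bounded smooth functions $h$ on $\R^D$ with
\[
h_k\le L^{-1}(l^{1/2}L^{3/2}/\eta)^k,\qquad k=1,\ldots,4.
\]

\begin{lemma}\label{lem:smooth}
For every random variable $Z$, random vector $V\in\R^D$ and $\eta>0$,
\[
\sup_u|\PP(Z\le u)-\Psi(u)|\lesssim
\eta+\frac{L^{1/2}}{\eta}\E|Z-N_0(V)|+\sup_{h\in\cH_\eta}|\E h(V)-\E h(G)|.
\]
\end{lemma}

\begin{lemma}\label{lem:replace}
If $h$ is smooth and $h_1,\ldots,h_4$ are finite, then
\[
|\E h(S)-\E h(G)|\lesssim\frac{h_2}{n}+\frac{h_3l^2}{n^{1/2}}+\frac{h_4l^3L^4}{n}.
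\]
\end{lemma}

\begin{lemma}\label{lem:linear}
We have $\E|S|_\infty\lesssim lL^{3/2}$ and
\[
\E\sup_{\omega}\max_{(i,j)\in\cI}
\big|(n/l)^{1/2}\{\hat f_{i,j}(\omega)-f_{i,j}(\omega)\}-A_{i,j}(\omega)S\big|
\lesssim l^{5/2}L^2n^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:Xi}
If also Condition~\ref{c:kernel} holds and $b\ge1$, then
$\E|\hat\Xi-\Xi|_\infty\lesssim l^2/b+b\,lL^{5/2}n^{-1/2}$.
\end{lemma}

\subsection{Completion of the proof}

Apply Lemma~\ref{lem:smooth} with $(Z,V)=(\cT^{1/2},S)$ and $\eta=\delta_n$.
Lemma~\ref{lem:linear} and \eqref{eq:net} give
$\E|Z-N_0(V)|\lesssim l^{5/2}L^2n^{-1/2}$. Together with
Lemma~\ref{lem:replace}, this yields
\begin{equation}\label{eq:main}
\sup_u|\PP(\cT^{1/2}\le u)-\Psi(u)|\lesssim
\eta+\frac{(lL)^{5/2}}{n^{1/2}\eta}+\frac{lL^2}{n\eta^2}
+\frac{(lL)^{7/2}}{n^{1/2}\eta^3}+\frac{l^5L^9}{n\eta^4}\lesssim\delta_n .
\end{equation}
The last step uses $(lL)^7/n=\eta^8\le1$ and $L\le l$.

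Now apply Lemma~\ref{lem:smooth} with $(Z,V)=(N(G),G)$ and the same $\eta$. Since
$\E|G|_\infty\lesssim(lL)^{1/2}$, \eqref{eq:net} gives
$\sup_u|\PP\{N(G)\le u\}-\Psi(u)|\lesssim\eta+l^2L/(n\eta)\lesssim\delta_n$. The
proposition follows from these two bounds. \qed

\section{Proof of Proposition \ref{p:boot}}

We may assume $\tau_n\le1$, so that $b\ge1$. Put $\Delta=|\hat\Xi-\Xi|_\infty$.
Apply Lemma~\ref{lem:smooth}, conditionally on $\cX_n$, with
$(Z,V)=(N(\hat G),\hat G)$. By \eqref{eq:net}, \eqref{eq:cov} and
\eqref{eq:gauss},
\[
\sup_u|\PP\{N(\hat G)\le u\mid\cX_n\}-\Psi(u)|\lesssim
\eta+\frac{l^{3/2}L(l+\Delta)^{1/2}}{n\eta}+\frac{lL^2\Delta}{\eta^2}.
\]
Lemma~\ref{lem:Xi} says that $lL^2\E\Delta\lesssim\tau_n$, and clearly
$l^2L/n\le\tau_n$. With $\eta=\tau_n^{1/3}$ we get
\begin{equation}\label{eq:boot}
\E\sup_u|\PP\{N(\hat G)\le u\mid\cX_n\}-\Psi(u)|\lesssim\tau_n^{1/3}.
\end{equation}
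Combine this with \eqref{eq:main} and $\delta_n\le\tau_n^{1/2}$. \qed

\section{Proof of Theorem \ref{t:test}}

\subsection{Proof of Theorem \ref{t:test}(i)}

By \eqref{eq:net} and \eqref{eq:anti}, $\Psi$ is continuous and $\Psi(0)=0$. For
a small fixed $\varepsilon>0$, choose $u_\pm>0$ with
$\Psi(u_\pm)=1-\alpha\pm\varepsilon$. By \eqref{eq:boot},
$u_-^2\le\cv\le u_+^2$ with probability tending to one. Under $H_0$ we have
$T_n=\cT$, so \eqref{eq:main} gives
$|\PP(T_n>\cv)-\alpha|\le\varepsilon+o(1)$. Let $\varepsilon\downarrow0$. \qed

\subsection{Proof of Theorem \ref{t:test}(ii)}

The real and imaginary parts of $A_{i,j}(\omega)G$, for $(i,j)\in\cI$ and
$\omega\in\cJ_0$, are at most $2Mr$ centered Gaussian variables of variance at
most $\varrho$. Also $N_0(G)$ is at most $\sqrt2$ times their largest absolute
value. Hence
\[
1-\Psi\{(2\varrho)^{1/2}\lambda\}\le4Mr\,e^{-\lambda^2/2}\le\alpha/2 .
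\]
By \eqref{eq:boot}, $\cv\le2\varrho\lambda^2$ with probability tending to one.

Choose $(i,j)\in\cI$ and $\omega\in\cJ$ with
$(n/l)^{1/2}|f_{i,j}(\omega)|\ge1.9\varrho^{1/2}\lambda$. Since $S$ and $G$ have
the same covariance, $\E|A_{i,j}(\omega)S|^2\le2\varrho$. As $\varrho\ge C_5$,
Lemma~\ref{lem:linear} gives
\[
T_n^{1/2}\ge(n/l)^{1/2}|\hat f_{i,j}(\omega)|\ge\varrho^{1/2}\{1.9\lambda-O_{\rm p}(1)\}.
\]
Because $\lambda\to\infty$ and $1.9>\sqrt2$, this exceeds
$(2\varrho)^{1/2}\lambda$ with probability tending to one. \qed

\section{Proof of auxiliary lemmas}\label{sec:pflemmas}

\subsection{Proof of Lemma \ref{lem:smooth}}

Put $\varepsilon=\eta L^{-1/2}$. Fix a smooth $g:\R\to[0,1]$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[2,\infty)$. For $u\in\R$, define
\[
\Lambda(v)=\sum_{\nu=1}^d\exp\{2L(\langle a_\nu,v\rangle-u)/\varepsilon\},\qquad
\phi(y)=g(L^{-1}\log y),\qquad h^u=\phi\circ\Lambda .
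\]
Since $d\le e^{2L}$, we have
$I(N_0\le u-\varepsilon)\le h^u\le I(N_0\le u+\varepsilon)$. For $1\le i\le4$,
\[
|y^i\phi^{(i)}(y)|\lesssim L^{-1},\qquad
|\nabla^i\Lambda|_1\le(6Ll^{1/2}/\varepsilon)^i\Lambda .
\]
By the chain rule, $\nabla^kh^u$ is a sum of $O(1)$ tensors of the form
$\phi^{(i)}(\Lambda)\nabla^{k_1}\Lambda\otimes\cdots\otimes\nabla^{k_i}\Lambda$,
up to the order of the indices, with $k_1+\cdots+k_i=k$. Hence
$h^u/C\in\cH_\eta$ for an absolute constant $C$.

Markov's inequality gives
\[
\PP(Z\le u)\le\E h^{u+2\varepsilon}(V)+\varepsilon^{-1}\E|Z-N_0(V)|,
\]
while $\E h^{u+2\varepsilon}(G)\le\Psi(u+3\varepsilon)\le\Psi(u)+O(\eta)$ by
\eqref{eq:anti}. This proves the upper bound on $\PP(Z\le u)-\Psi(u)$. The lower
bound follows in the same way from $h^{u-2\varepsilon}$. \qed

\subsection{Proof of Lemma \ref{lem:replace}}

{\it Step 1: an exact identity.} We let time be continuous. Put
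$X_t=\tn^{-1/2}c_{\lceil t\rceil}$ for real $t\in(0,\tn]$, and $X_t=0$ otherwise.
Let $Y$ be a centered Gaussian step process, independent of $\{x_t\}$, with the
same covariance $R(s,t)=\E(X_s\otimes X_t)$ as $X$. Define
\[
U_t=\int_{-\infty}^tX_s\,ds,\qquad V_t=\int_t^{\tn}Y_s\,ds .
\]
The path $U_t+V_t$ runs from $V_0\sim\mathcal N(0,\Xi)$ to $U_{\tn}=S$. Therefore
\[
\E h(S)-\E h(G)=\int_0^{\tn}\E\langle\nabla h(U_t+V_t),X_t-Y_t\rangle\,dt .
\]
Independence gives $\E\langle\nabla h(V_t),X_t\rangle=0$. So the fundamental
theorem of calculus and Gaussian integration by parts give, respectively,
\begin{align*}
\E\langle\nabla h(U_t+V_t),X_t\rangle
&=\int_0^t\E\langle\nabla^2h(U_s+V_t),X_s\otimes X_t\rangle\,ds,\\
\E\langle\nabla h(U_s+V_s),Y_s\rangle
&=\int_s^{\tn}\E\langle\nabla^2h(U_s+V_s),R(s,t)\rangle\,dt .
\end{align*}
It follows that
\begin{equation}\label{eq:identity}
\begin{split}
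\E h(S)-\E h(G)=\iint_{0<s<t<\tn}\Big\{
&\E\langle\nabla^2h(U_s+V_t),X_s\otimes X_t\rangle\\
&-\E\langle\nabla^2h(U_s+V_s),R(s,t)\rangle\Big\}\,ds\,dt .
\end{split}
\end{equation}

\medskip\noindent{\it Step 2: distant times.} Since $\log(nD)\le2L\le2l$, there
is an integer $m\lesssim l$ with $\bar\alpha(m-2l)^{1/4}\le(nD)^{-3}$. Let $W$
and $Z$ be random tensors over $\R^D$ of the same order, at most three. Suppose
that $W$ is a function of $Y$ and $(X_u)_{u\le s}$, and that $Z$ is a function of
$(X_u)_{u\ge s+m}$. Condition on $Y$ and $\cF_{\le\lceil s\rceil+2l}$, and apply
the Cauchy--Schwarz inequality and (F1) to each of the at most $D^3$ entries.
This gives
\begin{equation}\label{eq:decouple}
|\E\langle W,Z-\E Z\rangle|\le6n^{-3}\max_\nu\|W_\nu\|_2\,\max_\nu\|Z_\nu\|_4 .
\end{equation}
If $t-s>m$, take $W=\nabla^2h(U_s+V_t)X_s$ and $Z=X_t$. As
$\|\,|X_s|_\infty\|_4\lesssim Ln^{-1/2}\le1$, the first term in the braces of
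\eqref{eq:identity} is $O(h_2n^{-3})$. So is the second, because
$|R(s,t)|_\infty\lesssim n^{-3}$. These pairs contribute $O(h_2/n)$ in total.

\medskip\noindent{\it Step 3: nearby times.} Fix $s<t\le s+m$. The matrix
$\Var(V_s)-\Var(V_t)$ is the integral of $R$ over
$[s,\tn]^2\setminus[t,\tn]^2$, so its entries are $O(ml/n)$ by \eqref{eq:cov}.
Apply \eqref{eq:gauss} to $g(v)=\E\langle\nabla^2h(U_s+v),R(s,t)\rangle$, for
which $g_2\lesssim h_4/n$. This lets us replace $V_s$ by $V_t$ in the second term
in the braces, at a cost of $O(h_4l^2n^{-2})$. What remains is $P_2(s,Z_0)$, where
\[
P_k(u,Z)=\E\langle\nabla^kh(U_u+V_t),Z\rangle,\qquad Z_0=X_s\otimes X_t-R(s,t).
\]

Let $k\in\{2,3\}$, and let $Z$ be a tensor of order $k$ that is a function of
$(X_w)_{w\ge u}$ and whose entries have $L^4$ norm $O(1)$. The fundamental
theorem of calculus gives
\[
P_k(u,Z)=P_k(u-m,Z)+\int_{u-m}^uP_{k+1}(w,X_w\otimes Z)\,dw .
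\]
By \eqref{eq:decouple}, we may replace $Z$ by $\E Z$ in $P_k(u-m,Z)$ with error
$O(h_kn^{-3})$. Hence
\begin{equation}\label{eq:peel}
|P_k(u,Z)|\le h_k\{|\E Z|_\infty+O(n^{-3})\}
+m\sup_{u-m\le w\le u}|P_{k+1}(w,X_w\otimes Z)|.
\end{equation}
Use \eqref{eq:peel} first for $P_2(s,Z_0)$, and then for
$P_3(u,X_u\otimes Z_0)$ with $s-m\le u\le s$. We have $\E Z_0=0$. Each coordinate
of $X_u$ has $L^q$ norm $O(n^{-1/2})$ for $q\le12$, while
$\|\,|X_u|_\infty\|_4\lesssim Ln^{-1/2}$. So H\"older's inequality gives
\[
|\E(X_u\otimes Z_0)|_\infty\lesssim n^{-3/2},\qquad
|P_4(w,X_w\otimes X_u\otimes Z_0)|\lesssim h_4L^4n^{-2}.
\]
The expression in the braces of \eqref{eq:identity} is therefore
$O(h_2n^{-3}+h_3ln^{-3/2}+h_4l^2L^4n^{-2})$. The nearby pairs $(s,t)$ have area
at most $nm\lesssim nl$, and the lemma follows. \qed

\subsection{A moment inequality}

Lemmas~\ref{lem:linear} and~\ref{lem:Xi} both rest on the following bound, whose
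constant does not depend on the lag $k$.

\begin{lemma}\label{lem:moment}
For $t\in[n]$, let $\varphi_t$ and $\psi_t$ be real functions of
$x_t,\ldots,x_{t+2l}$ with $\E\varphi_t=0$, $\|\varphi_t\|_{4L}\le1$ and
$\|\psi_t\|_{4L}\le1$. For every $k\ge0$, the products $Z_t=\varphi_t\psi_{t-k}$
satisfy
\[
\Big\|\sum_{k<t\le n}(Z_t-\E Z_t)\Big\|_L\lesssim l(nL)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\E_s$ be conditional expectation given $x_1,\ldots,x_{s+2l}$ if $s\ge1$, and
let $\E_s=\E$ if $s\le0$. For $j\ge0$ and $i=\lfloor j/2\rfloor$, we claim that
\[
\|\E_{t-j}Z_t-\E Z_t\|_L\lesssim\beta_j:=\bar\alpha(i-2l)^{1/(4L)}.
\]
If $k<i$, then $Z_t$ is $\cF_{\ge t-i}$-measurable and $\|Z_t\|_{2L}\le1$, so the
claim follows from (F1). If $k\ge i$, then by Jensen's inequality the left side
is at most
\[
2\|\E_{t-i}Z_t\|_L=2\|\psi_{t-k}\E_{t-i}\varphi_t\|_L\le2\|\E_{t-i}\varphi_t\|_{2L},
\]
and (F1) applies again.

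Now write $Z_t-\E Z_t=\sum_{j\ge0}(\E_{t-j}-\E_{t-j-1})Z_t$, which is a finite
sum. For fixed $j$, the terms are martingale differences in $t$, with $L^L$ norm
$O(\beta_j)$. By (F2), the norm in the lemma is
$O\{(nL)^{1/2}\sum_j\beta_j\}$, and $\sum_j\beta_j\lesssim l+L\le2l$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:linear}}

Let $\bar z=\bar x-\mu$ and $Q=1+\max_{t\in[n]}|z_t|_\infty$. By \eqref{eq:max}
and Lemma~\ref{lem:moment} with $\psi_t=1$ and $k=0$ (put $c_t=0$ for $t>\tn$),
\begin{equation}\label{eq:basic}
\|Q\|_4\lesssim L^{1/2},\qquad
\|\,|\bar z|_\infty\|_4\lesssim lLn^{-1/2},\qquad
\|\,|S|_\infty\|_4\lesssim lL^{3/2}.
\end{equation}
Let $\hat S\in\R^D$ have coordinates
$(2\pi)^{-1}n^{1/2}\{\hat\gamma_{i,j}(k)-\gamma_{i,j}(k)\}$. Multiply out the
product in $\hat\gamma_{i,j}(k)$, and add or remove $O(l)$ terms at the ends of
each sum. For $|k|\le l$ this gives
\[
n\hat\gamma_{i,j}(k)=\sum_{t=l+1}^{n-l}z_{i,t+k}z_{j,t}-n\bar z_i\bar z_j+O(lQ^2).
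\]
Thus
$|\hat S-S|_\infty\lesssim ln^{-1}|S|_\infty+n^{1/2}|\bar z|_\infty^2+ln^{-1/2}Q^2$,
and \eqref{eq:basic} yields
\begin{equation}\label{eq:Shat}
\|\,|\hat S-S|_\infty\|_2\lesssim l^2L^2n^{-1/2}\le1 .
\end{equation}

It remains to bound the bias. For $k\ge0$, (F1) with $(q,q')=(3/2,2)$ gives
\[
|\gamma_{j,i}(-k)|=|\gamma_{i,j}(k)|
\le\|z_{j,1}\|_3\|\E(z_{i,1+k}\mid\cF_{\le1})\|_{3/2}\lesssim e^{-C_4k/6}.
\]
Since $\cW=1$ on $[-c,c]$ and $l\ge C_0\log n$, we obtain
\[
\big|(n/l)^{1/2}\{\hat f_{i,j}(\omega)-f_{i,j}(\omega)\}-A_{i,j}(\omega)\hat S\big|
\le n^{1/2}\sum_{|k|>cl}|\gamma_{i,j}(k)|\lesssim n^{-1/2}.
\]
Finally, $|A_{i,j}(\omega)(\hat S-S)|\le3l^{1/2}|\hat S-S|_\infty$, so
\eqref{eq:Shat} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:Xi}}

Define $\tilde\Xi$ like $\hat\Xi$, with $c_t$ in place of $\hat c_t$.
Condition~\ref{c:kernel} gives $|\cK(u)-1|\lesssim|u|$ and
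$\sum_{k\in\mathbb Z}|\cK(k/b)|\lesssim b$. The first bound and \eqref{eq:cov}
show that
\[
|\E\tilde\Xi-\Xi|_\infty\lesssim l^2/b .
\]
Next group the terms of $\tilde\Xi$ by the lag $k=t-s$, and apply
Lemma~\ref{lem:moment} and \eqref{eq:max} to each lag. The coordinates of $c_t$
have $L^{4L}$ norm $O(L)$, so
\[
\E|\tilde\Xi-\E\tilde\Xi|_\infty\lesssim
\sum_k|\cK(k/b)|\,\frac{L^2\,l(nL)^{1/2}}{n}\lesssim b\,lL^{5/2}n^{-1/2}.
\]
Lastly, $B:=\max_t|\hat c_t-c_t|_\infty\le Q|\bar z|_\infty+n^{-1/2}|\hat S|_\infty$.
By \eqref{eq:basic} and \eqref{eq:Shat}, $\|B\|_2\lesssim lL^{3/2}n^{-1/2}\le1$.
Therefore
\[
\E|\hat\Xi-\tilde\Xi|_\infty\lesssim
b\,\E\Big\{B\Big(B+\max_t|c_t|_\infty\Big)\Big\}\lesssim b\,lL^{5/2}n^{-1/2}.
\]
Adding the three bounds proves the lemma. \qed

\end{document}
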